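# A short heat-flow proof of the measure doubling theorem in SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing, Tran and Zhang proved that $\mu(A^2)>(4-\varepsilon)\mu(A)$ for every nonempty open set $A\subset \mathrm{SO}(3)$ of sufficiently small Haar measure. We give a short, self-contained proof. It also gives their two-set inequality, and Machado's sharp exponent for every compact semisimple Lie group. The main point is that the doubling constant of a set bounds the change in its entropy between any two consecutive dyadic scales. This follows from the maximum principle and Jensen's inequality.

## 1. Introduction

Throughout, $G$ is a nontrivial compact connected Lie group with Haar probability measure $\mu$. Its Lie algebra $\mathfrak g$ carries an Ad-invariant inner product.

**Theorem 1.** *Let $G$ be semisimple, and let $k$ be the least codimension of a proper subalgebra of $\mathfrak g$. For every $\varepsilon\in(0,1)$ there is $\delta>0$ such that all compact $A,B\subset G$ with $0<\mu(A),\mu(B)<\delta$ satisfy*
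$$\mu(AB)^{1/k}\ge(1-\varepsilon)\big(\mu(A)^{1/k}+\mu(B)^{1/k}\big).\tag{1}$$

By inner regularity, the same holds whenever $A$, $B$ and $AB$ are measurable, and in particular for open sets.

We always have $k\ge2$. Indeed, if a hyperplane $v^\perp$ were a subalgebra, then $\langle[v,x],y\rangle=\langle v,[x,y]\rangle=0$ for $x,y\in v^\perp$, and $v$ would be central. For $\mathrm{SO}(3)$ it follows that $k=2$.

**Corollary 2** ([JTZ, Theorems 1.1 and 1.2]). *Let $\varepsilon>0$ and $N>1$, and let $A,B\subset\mathrm{SO}(3)$ be nonempty and open.*

*(a) If $\mu(A)$ is small enough in terms of $\varepsilon$, then $\mu(A^2)>(4-\varepsilon)\mu(A)$.*

*(b) If $1/N<\mu(B)/\mu(A)<N$ and both measures are small enough in terms of $\varepsilon$ and $N$, then*
$$\mu(AB)^{\frac12+\varepsilon}\ge\mu(A)^{\frac12+\varepsilon}+\mu(B)^{\frac12+\varepsilon}.$$

*Proof.* Apply (1) with $k=2$ and a small $\varepsilon'$. For (a), it suffices that $4(1-\varepsilon')^2>4-\varepsilon$. For (b), put $s=\sqrt{\mu(A)}/(\sqrt{\mu(A)}+\sqrt{\mu(B)})$. It suffices that
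$$(1-\varepsilon')^{1+2\varepsilon}\ge s^{1+2\varepsilon}+(1-s)^{1+2\varepsilon}.$$
The right side is bounded away from $1$, because $s$ lies in a compact subset of $(0,1)$ determined by $N$. ∎

### Previous work

Statement (a) answers a question of Breuillard and Green. Kemperman [K] gives the constant $2$, and Jing and Tran [JT] improved it to $2+10^{-12}$. I know of two earlier proofs of the sharp constant.

* Jing, Tran and Zhang [JTZ] use ultraproducts, Hrushovski's Lie model theorem, the Gleason–Yamabe theorem, the Brunn–Minkowski inequality for noncompact groups, and [JT].
* Machado [M1] proved Theorem 1, with $k$ described equivalently as the least codimension of a proper closed subgroup. After applying Tao's product set theorem, his proof has four steps: an inverse theorem for approximate subgroups, proved by a multiscale commutator analysis; a local Brunn–Minkowski inequality, proved by optimal transport; an averaging argument along a subgroup; and a lossless summation over cosets. His method is quantitative, and [M2] obtains the sharp order of the error for simple groups.

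### What is new

The contribution is the proof, and in particular the entropy inequality of Proposition 4. Let $D_A(r)$ be the relative entropy, with respect to $\mu$, of the uniform distribution on $A$ after heat smoothing at scale $r$. For $A=B$ the inequality reads
$$D_A(r/2)-D_A(r)\le\log\frac{\mu(A^2)}{\mu(A)}\qquad\text{for all }r>0.$$
It has no error term and assumes nothing about the size or shape of $A$.

Summing over scales, a set with doubling $K$ satisfies $D_A(r)\le(\log_2K)\log(1/r)+O(1)$. On the other hand, a subset of $\mathrm{SO}(3)$ within distance $r$ of a fixed finite union of circles has $D_A(r)\ge2\log(1/r)-O(1)$. For such a set, $K\ge4-o(1)$ as $r\to0$. This argument (Section 2) replaces the last three steps of Machado's proof.

It remains to show that small sets of bounded doubling accumulate on a set of codimension $k$. A soft limit argument does this (Section 3), in place of the multiscale analysis. As in [JTZ], we obtain no explicit $\delta$.

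Only textbook facts are assumed. The main ones are basic properties of the heat semigroup, the Peter–Weyl theorem, compactness of the Hausdorff metric, and the following consequence of Weyl's dimension formula: a compact connected semisimple Lie group has only finitely many inequivalent representations of each dimension.

The proof is complete at the end of Section 4. An appendix, not needed for the results above, also recovers the uniformity in $G$ stated in [JTZ, §10].

### Notation

Let $d$ be the bi-invariant Riemannian distance, $|g|=d(1,g)$, and $U_r=\{g:|g|\le r\}$. Then $XU_r=U_rX$ is the closed $r$-neighbourhood of a compact set $X$. Integrals over $G$ are taken against $\mu$.

Let $\Delta$ be the Laplacian and $Q_r=e^{r^2\Delta}$. Thus $Q_r\varphi(x)=\int\varphi(xg)q_r(g)\,d\mu(g)$, where $q_r$ is a positive probability density, smooth in $r>0$ and $g$. The operator $Q_r$ is self-adjoint and commutes with left and right translations and with inversion. Moreover,
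$$\int|g|\,q_r(g)\,d\mu(g)\le cr,\qquad c=c(G).\tag{2}$$
To see this, take a smooth $\psi$ with $\psi(1)=0$ and $\psi(g)\ge|g|^2$. Then $Q_r\psi(1)\le r^2\|\Delta\psi\|_\infty$, and Cauchy–Schwarz gives (2).

Finally, if $f$ and $\varphi$ are positive and continuous and $\int f=1$, Jensen's inequality applied to $\varphi/f$ gives
$$\int f\log\varphi\le\int f\log f+\log\int\varphi.\tag{3}$$

## 2. Doubling controls entropy at every scale

Fix $\lambda,\nu>0$ with $\lambda+\nu=1$. Call a triple $(u,v,w)$ of continuous real functions on $G$ *admissible* if
$$\lambda u(x)+\nu v(y)\le w(xy)\qquad\text{for all }x,y\in G.$$
The first lemma adapts Borell's heat-flow proof of the Prékopa–Leindler inequality [B, BH] to group multiplication.

**Lemma 3.** *If $(u,v,w)$ is admissible and $r>0$, then the following triples are admissible:*

*(i) $(\log Q_{\lambda r}e^u,\ \log Q_{\nu r}e^v,\ \log Q_re^w)$;*

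*(ii) $(Q_{\lambda r}u,\ Q_{\nu r}v,\ Q_rw)$.*

*Proof.* On $[0,\infty)\times G\times G$ define
$$\varphi_1=\log (Q_{\lambda\sqrt t}\,e^u)(x),\qquad\varphi_2=\log (Q_{\nu\sqrt t}\,e^v)(y),\qquad\varphi_3=\log (Q_{\sqrt t}\,e^w)(xy).$$
The function $\Phi=\varphi_3-\lambda\varphi_1-\nu\varphi_2$ is continuous, smooth for $t>0$, and nonnegative at $t=0$. For (i) we must show that $\Phi\ge0$.

Let $(e_i)$ be an orthonormal basis of $\mathfrak g$. Define vector fields on $G\times G$ by
$$X_i\varphi=\tfrac{d}{ds}\big|_{0}\,\varphi(xe^{se_i},y),\qquad Y_i\varphi=\tfrac d{ds}\big|_0\,\varphi(x,e^{se_i}y),\qquad W_i=\lambda X_i+\nu Y_i.$$
The flow of $W_i$ sends $(x,y)$ to $(xe^{\lambda se_i},e^{\nu se_i}y)$, so it sends the product $xy$ to $xe^{se_i}y$. By bi-invariance, $L=\sum_iW_i^2$ therefore acts on functions of $x$, of $y$ and of $xy$ as $\lambda^2\Delta$, $\nu^2\Delta$ and $\Delta$ respectively. Hence all three functions satisfy the same equation:
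$$\partial_t\varphi_j=L\varphi_j+\sum_i(W_i\varphi_j)^2.$$

Suppose $\Phi$ takes a negative value at time $T$. For small $\tau>0$, the minimum of $\Phi+\tau t$ on $[0,T]\times G\times G$ is then attained at a point with $t>0$. At that point,
$$\partial_t\Phi\le-\tau,\qquad L\Phi\ge0,\qquad X_i\Phi=Y_i\Phi=0.$$
Since $X_i\varphi_3=Y_i\varphi_3=W_i\varphi_3$, the last equations say that $W_i\varphi_1=W_i\varphi_2=W_i\varphi_3$. The quadratic terms therefore cancel, and $\partial_t\Phi=L\Phi\ge0$. This contradiction proves (i).

For (ii), apply (i) to $(su,sv,sw)$, divide by $s$, and let $s\downarrow0$. ∎

For compact sets $A,B$ of positive measure, put
$$f^A_r=\frac{Q_r1_A}{\mu(A)},\qquad D_A(r)=\int f_r^A\log f_r^A,\qquad\Theta(A,B)=\log\frac{\mu(AB)}{\mu(A)^\lambda\mu(B)^\nu}.$$

**Proposition 4.** *For all compact $A,B\subset G$ of positive measure and all $r>0$,*
$$\lambda\big(D_A(\lambda r)-D_A(r)\big)+\nu\big(D_B(\nu r)-D_B(r)\big)\le\Theta(A,B).$$

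*Proof.* We have $d(xy,AB)\le d(x,A)+d(y,B)$. So for each $j\ge1$ the triple
$$\big(-j\,d(\cdot,A)/\lambda,\ -j\,d(\cdot,B)/\nu,\ -j\,d(\cdot,AB)\big)$$
is admissible. Apply Lemma 3(i) and let $j\to\infty$. By dominated convergence,
$$(Q_{\lambda r}1_A)(x)^\lambda\,(Q_{\nu r}1_B)(y)^\nu\le (Q_r1_{AB})(xy).\tag{4}$$
In other words, $(\log f^A_{\lambda r},\ \log f^B_{\nu r},\ \Theta(A,B)+\log f_r^{AB})$ is admissible.

Apply Lemma 3(ii) to this triple, and average the resulting inequality over independent uniform $x\in A$ and $y\in B$. By self-adjointness,
$$\lambda D_A(\lambda r)+\nu D_B(\nu r)\le\Theta(A,B)+J,\qquad J=\mathbb E_{x\in A,\,y\in B}\,(Q_r\log f_r^{AB})(xy).$$
For fixed $y$, the average over $x$ in $J$ equals $\int f_r^A(x)\log f_r^{AB}(xy)\,d\mu(x)$. By (3), this is at most $D_A(r)$. So $J\le D_A(r)$. Fixing $x$ instead gives $J\le D_B(r)$. Hence $J\le\lambda D_A(r)+\nu D_B(r)$. ∎

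Call a nonempty compact set $Z$ *$k$-thin* if there is $M$ such that $\mu(ZU_r)\le Mr^k$ for all $r>0$. Translates, inverses and finite unions of $k$-thin sets are $k$-thin. Put
$$\eta=\lambda\log(1/\lambda)+\nu\log(1/\nu).$$

**Corollary 5.** *Let $Z$ be $k$-thin and $0<\rho<1$. If $A,B\subset ZU_\rho$ are compact and have positive measure, then*
$$\Theta(A,B)\ge k\eta-O\big(1/\log(1/\rho)\big),$$
*where the implied constant depends only on $G,Z,k,\lambda$.*

*Proof.* Let $\varphi=e^{-d(\cdot,Z)/\rho}$. Then
$$\int\varphi=\int_0^\infty e^{-s}\mu(ZU_{s\rho})\,ds\le M\,k!\,\rho^k.$$
For $r\le\rho$, (2) gives $\int f_r^A\,d(\cdot,Z)\le(1+c)\rho$, that is, $\int f_r^A\log\varphi\ge-1-c$. So by (3),
$$D_A(r)\ge k\log(1/\rho)-O(1)\qquad(0<r\le\rho).$$
For $\lambda\le r\le1$ we have $D_A(r)\le\log\max q_r=O(1)$. Therefore
$$\begin{aligned}\int_\rho^1\big(D_A(\lambda r)-D_A(r)\big)\frac{dr}r&=\int_{\lambda\rho}^\rho D_A(r)\frac{dr}r-\int_\lambda^1D_A(r)\frac{dr}r\\&\ge k\log(1/\lambda)\log(1/\rho)-O(1).\end{aligned}$$
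The same holds with $B,\nu$ in place of $A,\lambda$. Now integrate Proposition 4 against $dr/r$ over $[\rho,1]$ and divide by $\log(1/\rho)$. ∎

## 3. Small sets of bounded doubling accumulate on a thin set

By a *$C$-approximate subgroup* we mean a compact set $\Lambda=\Lambda^{-1}$ containing $1$ such that $\Lambda^2\subset F\Lambda$ for some set $F$ with $|F|\le C$.

The next three lemmas are known, and we include their short proofs. The first is due to Tao [T, Proposition 4.5 and Theorem 4.6], building on arguments of Ruzsa.

**Lemma 6.** *Let $A,B$ be compact with $0<\mu(AB)\le K\min(\mu(A),\mu(B))$. There are a compact symmetric set $\Lambda\ni1$ and a finite set $F$ such that*
$$A\cup B^{-1}\cup\Lambda^2\subset F\Lambda,\qquad|F|\le C,\qquad\mu(\Lambda)\le C\mu(A),$$
*where $C$ depends only on $K$.*

*Proof.* Implied constants depend only on $K$. Note that $\mu(A)$ and $\mu(B)$ are within a factor $K$ of each other. Let $m=\lceil2K\rceil$ and
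$$S=\{g:\mu(B\cap gB)\ge\mu(B)/m\}.$$
This set is compact and symmetric, and contains $1$.

Suppose $a_1,\dots,a_m\in A$ had $a_i^{-1}a_j\notin S$ for all $i\ne j$. Inclusion–exclusion would give $\mu(\bigcup a_iB)\ge\frac{m+1}2\mu(B)>\mu(AB)$, which is impossible. So fewer than $m$ left translates of $S$ cover $A$. In particular, $\mu(S)\ge\mu(A)/m$.

Let $R=B^{-1}B$. If $z=b^{-1}b'\in R$, then $AB\cap ABz\supset Ab'$. Since $\int\mu(AB\cap ABz)\,d\mu(z)=\mu(AB)^2$, we get $\mu(R)\le\mu(AB)^2/\mu(A)\le K^2\mu(B)$.

Now let $z=b_0^{-1}s_1\cdots s_5b\in B^{-1}S^5B$. For any choice of $b_i\in B\cap s_i^{-1}B$ ($1\le i\le5$),
$$z=(b_0^{-1}s_1b_1)(b_1^{-1}s_2b_2)\cdots(b_4^{-1}s_5b_5)(b_5^{-1}b)$$
is a product of six elements of $R$. The map from $(b_1,\dots,b_5)$ to the first five factors is a measure-preserving bijection of $G^5$. So the sixfold convolution of $1_R$ is at least $(\mu(B)/m)^5$ at $z$. This convolution has integral $\mu(R)^6$, whence
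$$\mu(B^{-1}S^5B)=O(\mu(B)).$$

Put $\Lambda=S^2$ and $X=B^{-1}\cup S^4$. The last bound gives $\mu(\Lambda)=O(\mu(A))$ and $\mu(XS)=O(\mu(S))$. A maximal family of disjoint translates $x_iS$ with $x_i\in X$ therefore has $O(1)$ members. By maximality, $X\subset\bigcup x_i\Lambda$. Together with the cover of $A$, this gives $F$. ∎

The second lemma is Bogolyubov's Fourier argument. For related uses in compact Lie groups, see [GL, M2].

**Lemma 7.** *Let $E\subset G$ be compact and symmetric, with $\mu(E)\ge\theta>0$. There is a unitary representation $\sigma$ of dimension at most $2/\theta^2$ such that*
$$E^4\supset\{g:\|\sigma(g)-I\|_{\rm op}\le1\}.$$
*In particular, if $G$ is semisimple, then $E^4$ contains a neighbourhood $V_\theta$ of $1$ that depends only on $G$ and $\theta$.*

*Proof.* Let $u=1_E/\mu(E)$. Its Fourier coefficients $T_\pi=\int u(x)\pi(x)^*\,d\mu(x)$ are Hermitian. Summing over irreducible representations $\pi$, of dimension $d_\pi$, we have
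$$\sum_\pi d_\pi\|T_\pi\|_{\rm HS}^2=\frac1{\mu(E)}\le\frac1\theta,\qquad u^{*4}(g)=\sum_\pi d_\pi\operatorname{tr}\big(T_\pi^4\,\pi(g)\big).$$
Let $\sigma$ be the direct sum of those $\pi$ with $\|T_\pi\|^2_{\rm HS}\ge\theta/2$. Then $\dim\sigma\le2/\theta^2$.

The remaining $\pi$ contribute at most $\sum d_\pi\|T_\pi\|_{\rm HS}^4\le1/2$ to $u^{*4}(g)$ in absolute value. If $\|\sigma(g)-I\|_{\rm op}\le1$, then each $\pi$ in $\sigma$ contributes a nonnegative real part, because $T_\pi^4$ is positive semidefinite. The trivial representation contributes $1$. So $u^{*4}(g)\ge1/2$, and $g\in E^4$.

If $G$ is semisimple, there are only finitely many possible $\sigma$ up to equivalence, which gives the last claim. ∎

The third lemma is Cartan's proof of the closed subgroup theorem. See [M3] for the general theory of closed approximate subgroups.

**Lemma 8.** *Suppose every proper subalgebra of $\mathfrak g$ has codimension at least $k$. Then every approximate subgroup $\Lambda$ with $\mu(\Lambda)=0$ is $k$-thin.*

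*Proof.* Let $H=\Lambda^2\subset F\Lambda$. Then $\mu(H)=0$ and $H^2\subset F^3\Lambda$. If a translate $x\Lambda$ with $x\in F^3$ contains $1$, then $x\in\Lambda$, so $x\Lambda\subset H$. The other translates all miss some ball $U_\tau$. Hence $H^2\cap U_\tau\subset H$, and by induction
$$h_1,\dots,h_j\in H,\quad\textstyle\sum|h_i|\le\tau\quad\Longrightarrow\quad h_1\cdots h_j\in H.\tag{5}$$

Let $\mathfrak h=\{v\in\mathfrak g:e^{tv}\in H\text{ whenever }|tv|<\tau\}$. For real numbers $c_j$,
$$v_j\to0,\quad e^{v_j}\in H,\quad c_jv_j\to v\quad\Longrightarrow\quad v\in\mathfrak h.\tag{6}$$
Indeed, if $|tv|<\tau$, then the powers $(e^{v_j})^{\lfloor tc_j\rfloor}$ eventually lie in the closed set $H$ by (5), and they converge to $e^{tv}$.

Given $u,v\in\mathfrak h$, the elements $e^{u/j}e^{v/j}$ and $e^{u/j}e^{v/j}e^{-u/j}e^{-v/j}$ eventually lie in $H$ by (5). Apply (6) to their logarithms, with $c_j=j$ and $c_j=j^2$ respectively. This gives $u+v\in\mathfrak h$ and $[u,v]\in\mathfrak h$. So $\mathfrak h$ is a subalgebra. It is proper because $\mu(H)=0$.

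Let $\Sigma=\{e^v:v\in\mathfrak h,\ |v|\le1\}$. We claim that every point of $H$ close enough to $1$ lies in $\Sigma$. Otherwise the inverse function theorem gives points $e^{u_j}e^{w_j}\in H$ with $u_j\in\mathfrak h$, $0\ne w_j\in\mathfrak h^\perp$ and $u_j,w_j\to0$. By (5), $e^{w_j}\in H$ for large $j$. By (6), a limit point of $w_j/|w_j|$ is then a unit vector in $\mathfrak h\cap\mathfrak h^\perp$, which is absurd.

Since $x^{-1}\Lambda\subset H$ for $x\in\Lambda$, compactness now shows that finitely many translates of $\Sigma$ cover $\Lambda$. For $r\le1$, the set $\Lambda$ is thus covered by $O(r^{-\dim\mathfrak h})$ balls of radius $r$. So $\mu(\Lambda U_r)=O(r^{\dim\mathfrak g-\dim\mathfrak h})=O(r^k)$. For $r>1$ the required bound is trivial. ∎

We now pass to a limit. Limits of approximate subgroups are used in a similar way in [HR], under a hypothesis on covering numbers. Here small measure suffices.

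**Proposition 9.** *Let $G$ and $k$ be as in Theorem 1. Let $A_n,B_n$ be compact, with $\mu(A_n)\to0$ and $0<\mu(A_nB_n)\le K\min(\mu(A_n),\mu(B_n))$. After passing to a subsequence, there are a $k$-thin set $Z$ and positive numbers $\rho_n\to0$ such that $A_n,B_n\subset ZU_{\rho_n}$.*

*Proof.* Take $\Lambda_n$ and $F_n$ from Lemma 6, so that $\mu(\Lambda_n)\to0$. Along a subsequence, $\Lambda_n\to\Lambda$ and $F_n\to F$ in the Hausdorff metric. Then $|F|\le C$ and $\Lambda^2\subset F\Lambda$, so $\Lambda$ is an approximate subgroup. With $Z=F\Lambda\cup(F\Lambda)^{-1}$, we have $A_n,B_n\subset ZU_{\rho_n}$ for some positive $\rho_n\to0$. By Lemma 8, it remains to show that $\mu(\Lambda)=0$.

Fix $\theta\in(0,1)$. Take $n$ so large that $\mu(\Lambda_n)<\theta$ and $\Lambda\subset\Lambda_nV_\theta$. The measure $\mu(\Lambda_nU_r)$ tends to $\mu(\Lambda_n)$ as $r\to0$ and equals $1$ for large $r$. So there is $r>0$ with
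$$\mu(\Lambda_nU_r)<\theta\le\mu(\Lambda_nU_{2r}).$$
Lemma 7, applied to $E=\Lambda_nU_{2r}$, gives
$$\Lambda\subset\Lambda_nV_\theta\subset\Lambda_nE^4\subset\Lambda_n^5U_{8r}\subset F_n^4\Lambda_nU_{8r}.$$
The ball $U_{8r}$ is covered by $C_0$ right translates of $U_r$, where $C_0$ depends only on $G$. Hence $\mu(\Lambda)\le C^4C_0\theta$. Now let $\theta\to0$. ∎

## 4. Proof of Theorem 1

Suppose (1) fails for a fixed $\varepsilon$ and compact sets $A_n,B_n$ whose measures are positive and tend to $0$. Let $\alpha_n,\beta_n,\gamma_n$ be the $k$-th roots of $\mu(A_n),\mu(B_n),\mu(A_nB_n)$. Then
$$\max(\alpha_n,\beta_n)\le\gamma_n<(1-\varepsilon)(\alpha_n+\beta_n).$$
Hence $\lambda_n=\alpha_n/(\alpha_n+\beta_n)$ lies in $[\varepsilon,1-\varepsilon]$, and $\gamma_n\le\varepsilon^{-1}\min(\alpha_n,\beta_n)$.

Pass to a subsequence along which $\lambda_n\to\lambda$ and the conclusion of Proposition 9 holds (take $K=\varepsilon^{-k}$). Using this $\lambda$ and $\nu=1-\lambda$ in Corollary 5, we get
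$$\liminf_n\Theta(A_n,B_n)\ge k\eta.$$
On the other hand,
$$\Theta(A_n,B_n)=k\log\frac{\gamma_n}{\alpha_n^\lambda\beta_n^\nu}<k\log\frac{1-\varepsilon}{\lambda_n^\lambda(1-\lambda_n)^\nu}\longrightarrow k\eta+k\log(1-\varepsilon)<k\eta.$$
This contradiction proves Theorem 1, and with it Corollary 2. ∎

## Appendix. Uniformity in the group

Theorems 10.3 and 10.4 of [JTZ] state the conclusions of Corollary 2 for all compact connected semisimple $G$, with thresholds independent of $G$. They follow from the next statement, exactly as Corollary 2 followed from Theorem 1.

**Proposition 10.** *With the exponent $1/2$ in place of $1/k$, Theorem 1 holds with $\delta$ depending only on $\varepsilon$.*

*Proof.* Take counterexamples $A_n,B_n\subset G_n$, and choose $K$ and $\lambda$ as in Section 4 with $k=2$. It suffices to show that $\Theta(A_n,B_n)\ge2\eta-o(1)$ along a subsequence. Pulling back to the universal cover, we may assume that $G_n$ is a product of simply connected compact simple groups. Take $\Lambda_n,F_n,C$ from Lemma 6.

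*Step 1: thickening without balls.* Let $\mu(\Lambda_n)<\theta<1$, and put $f_j=Q_{jr}1_{\Lambda_n^j}/\mu(\Lambda_n)$, so that $\int f_j\le C^{j-1}$. As $r$ runs from $0$ to $\infty$, $\max f_1$ moves continuously from $1/\mu(\Lambda_n)$ to $1$. Choose $r$ with $\max f_1=1/\theta$.

By (4) with equal weights, $f_{2j}(xy)\ge\sqrt{f_j(x)f_j(y)}$. Taking $j=1$ and $y$ a maximum point of $f_1$ gives $\int\sqrt{f_1}\le C\sqrt\theta$. Let $s=1/(4C^2\theta)$ and $E=\{f_1\ge s\}$, a compact symmetric set. The integral of $f_1$ off $E$ is at most $\sqrt s\int\sqrt{f_1}\le1/2$, so $\mu(E)\ge\theta/2$.

Also $f_4\ge s$ on $E^4$, so $Q_{4r}1_{\Lambda_n^5}\ge s\mu(\Lambda_n)$ on $\Lambda_nE^4$. Markov's inequality gives $\mu(\Lambda_nE^4)\le4C^6\theta$. By Lemma 7, there is a representation $\sigma_{n,\theta}$ of dimension at most $8/\theta^2$ with
$$\mu\big(\Lambda_n\{g:\|\sigma_{n,\theta}(g)-I\|_{\rm op}\le1\}\big)\le4C^6\theta.\tag{7}$$
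The simple factors on which $\sigma_{n,\theta}$ is nontrivial have total dimension at most $64/\theta^4$.

*Step 2: a common ambient group.* Let $\Gamma$ be the product of countably many copies of each simply connected compact simple Lie group. It is compact and metrizable. Identify $G_n$ with a subproduct of $\Gamma$, always using the first free copy of each type. Place first the factors on which $\sigma_{n,1/2}$ is nontrivial, then those for $\sigma_{n,1/3}$, and so on while these are defined, and finally the remaining factors. Replace $A_n,B_n,\Lambda_n$ by their preimages in $\Gamma$.

For fixed $j$, all the $\sigma_{n,1/j}$ factor through a single finite subproduct, so they fall into finitely many equivalence classes. By (7), there is a neighbourhood $V$ of $1$, depending only on $j$, with $\mu(\Lambda_nV)\le4C^6/j$ for large $n$. Pass to Hausdorff limits $\Lambda_n\to\Lambda$ and $F_n\to F$. Then $\mu(\Lambda)=0$ and $\Lambda^2\subset F\Lambda$.

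*Step 3: the projection of $\Lambda$ to some finite subproduct $N$ is null.* Let $H=\Lambda^2$. As in Lemma 8, $H^2\cap W\subset H$ for some neighbourhood $W$ of $1$. This $W$ contains the product $\Gamma'$ of all but finitely many factors, so $H\cap\Gamma'$ is a closed subgroup.

Suppose every finite projection of $\Lambda$ had positive measure. By Steinhaus's theorem, every finite projection of $H$ would be a neighbourhood of $1$. The projection of $H\cap\Gamma'$ to any finite subproduct of $\Gamma'$ would then be an open subgroup, hence the whole subproduct. So $\Gamma'\subset H$, and $\Lambda^3\supset\Lambda\Gamma'$ would have positive measure. This contradicts $\Lambda^3\subset F^2\Lambda$.

*Step 4: fibres.* By Lemma 8, the projections of $A_n$ and $B_n$ to $N$ lie within distance $o(1)$ of a fixed $2$-thin set. Write $\Gamma=N\times N'$. For $y\in N'$, let $a(y),b(y),h(y)$ be the Haar measures in $N$ of the fibres of $A_n,B_n,A_nB_n$ over $y$. Corollary 5, applied to pairs of fibres, gives
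$$h(yy')\ge\kappa_n\,a(y)^\lambda b(y')^\nu,\qquad\log\kappa_n=2\eta-o(1).$$
We need $\int h\ge\kappa_n(\int a)^\lambda(\int b)^\nu$. By homogeneity, we may assume $\sup a=\sup b=1$. Integrating over $y$ and letting $b(y')\to1$ gives $\int h\ge\kappa_n\int a^\lambda\ge\kappa_n\int a$. Likewise $\int h\ge\kappa_n\int b$. These two bounds imply the required inequality. ∎
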